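\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of linear inviscid damping and enhanced dissipation for mixing layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Grenier, Nguyen, Rousset and Soffer on the
two-dimensional Euler and Navier--Stokes equations linearized about a mixing layer: spectrally localized
inviscid damping at every order, its persistence for small viscosity, and enhanced dissipation.
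All three are deduced from a single estimate, which is proved by replacing a complex translation in the
vertical variable with its Taylor polynomial. The argument needs no resolvent bound, minimal velocity
estimate or hypocoercive functional.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decay of perturbations of a shear flow $U_s=(U(y),0)$ on $\TT\times\RR$, as described by
the linearized system
\begin{equation}\label{NS}
\partial_t v+(U_s\cdot\nabla)v+(v\cdot\nabla)U_s+\nabla p=\nu\Delta v,\qquad \nabla\cdot v=0,
\end{equation}
with viscosity $0\le\nu\le1$. When $U(y)=y$, the explicit solutions of Kelvin and Orr exhibit two effects on the
modes $e^{i\alpha x}$, $\alpha\neq0$. The velocity decays algebraically even if $\nu=0$ (inviscid damping), and for
$\nu>0$ the vorticity is dissipated after a time of order $\nu^{-1/3}$ (enhanced dissipation).

\medskip

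For other monotone profiles, inviscid damping was proved by Zillinger \cite{Z} under a smallness condition and by
Wei, Zhang and Zhao \cite{WZZ} under a spectral one. Simpler approaches were later found by Wei, Zhang and Zhu
\cite{WZZhu} and by Jia \cite{Jia1}, and estimates uniform in $\nu$ are obtained in \cite{Jia2}. These results need
no spectral cutoff, but they assume that $U'$ is bounded away from zero, and the last four go through resolvent
estimates for the Rayleigh or Orr--Sommerfeld equation. Lin and Xu \cite{LX} used the Hamiltonian structure to
obtain damping without a rate.

\medskip

We consider the mixing layers studied by Grenier, Nguyen, Rousset and Soffer \cite{GNRS}. The profile $U$ is
smooth and satisfies the following assumptions.
\begin{itemize}
\item[\bf(H1)] $U'>0$, the limits $U_\pm=U(\pm\infty)$ are finite, and $U''=-m^2U$ for a smooth bounded function $m>0$.
\item[\bf(H2)] $|m^{(k)}|\le C_k m$ for every $k$, and $m(y)\to0$ as $|y|\to\infty$.
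\item[\bf(H3)] The bottom $\lambda_0$ of the spectrum of $-\partial_y^2-m^2$ on $L^2(\RR)$ satisfies $\lambda_0>-1$.
\end{itemize}
The model case is $U(y)=\tanh(y/L)$ with $L>1$. In \cite{GNRS} it is also assumed that $m\in L^2$ and
$U''/(U-U_\pm)\in L^2\cap L^\infty$; we shall not use this.

The three main theorems of \cite{GNRS} are proved there from a Mourre estimate for a symmetrized equation. Damping
is obtained from a minimal velocity bound, by the method of Hunziker, Sigal and Soffer \cite{HSS}: one uses moving
frequency cutoffs, whose commutators are expanded to high order by the Helffer--Sj\"ostrand formula. This argument
is then repeated with viscosity, and enhanced dissipation is proved separately by hypocoercivity.

\medskip

Our purpose is to derive the same three theorems from one elementary estimate, Proposition~\ref{propdecay}.
The idea can be seen on the integral $\int e^{-itU}fh\,dy$. For analytic functions, the shift $y\to y-i\eta$ gains a
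factor of about $e^{-t\eta U'}$. For functions with $k$ derivatives, we shift their Taylor polynomials instead.
The Cauchy--Riemann equation then fails by $O(\eta^{k-1})$, and if $U'\ge\theta>0$ the total error is of order
\[
\int_0^\infty \eta^{k-1}e^{-\theta\eta t}\,d\eta=C\,t^{-k}.
\]
This computation still works when $U$ is replaced by the nonlocal operator of the problem. The viscous term does
not affect it, since the Laplacian commutes with translations. Finally, the case $k=1$ and the energy inequality
give the time scale $\nu^{-1/3}$.

\medskip

The statements, the symmetrization, the choice of conjugate operator and the basic viscous energy estimate are
taken from \cite{GNRS}. Proposition~\ref{propdecay} is a time-dependent form of Mourre's differential inequality
\cite{M}. For resolvents, the Taylor polynomial of the deformed operator was introduced by Jensen, Mourre and Perry
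\cite{JMP}, and regularizations of both the operator and the vectors lead to optimal decay rates in
\cite{ABG,BGS}. Writing the Mourre estimate on the whole space, and letting a dissipative term contribute to it,
are also known devices; see \cite{EMR} and \cite{R}. The simplification here comes from deforming the semigroup
rather than the resolvent, so that one application of Duhamel's formula treats any $k\ge1$ and any $\nu\ge0$. The
principle that mixing implies enhanced dissipation goes back to \cite{CKRZ}; see \cite{CDE} for quantitative
versions.

\medskip

Sections \ref{secinv} and \ref{secvisc} contain the statements, which are proved in Sections \ref{proofinv} and
\ref{proofvisc}. A standard fact of functional calculus is proved in Section \ref{sectech}.

\medskip

We write $\|\cdot\|$ for the norm of $L^2(\RR)$ and for the operator norm, and $\langle f,h\rangle=\int f\bar h\,dy$.
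We set $A=i\partial_y$ and $\langle A\rangle=(1+A^2)^{1/2}$, so that $\|f\|_s=\|\langle A\rangle^sf\|$ is the $H^s$
norm. For $\alpha\in\ZZ^*=\ZZ\setminus\{0\}$, let $\Delta_\alpha=\partial_y^2-\alpha^2$. Constants, including those
hidden in $\lesssim$, never depend on $\alpha$, $\nu$, $t$ or the initial data.

\section{Inviscid damping}\label{secinv}

\subsection{The symmetrized equation}
The $\alpha$-th Fourier coefficient in $x$ of the vorticity $\omega=\partial_xv^2-\partial_yv^1$ obeys
\begin{equation}\label{vort}
\partial_t\omega+i\alpha L_0\omega=\nu\Delta_\alpha\omega,\qquad L_0=U-U''\Delta_\alpha^{-1}.
\end{equation}
As in \cite{GNRS}, we introduce the self-adjoint operators
\[
T=m(-\Delta_\alpha)^{-1}m,\qquad S=(1-T)^{1/2},\qquad H=SUS .
\]
They depend on $\alpha$ only through $\alpha^2$, and they commute with complex conjugation. Lemma \ref{lemS} below
shows that $S$ is well defined and invertible. From $L_0m=mUS^2$ we get
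\begin{equation}\label{conj}
L_0\,mS^{-1}=mS^{-1}H .
\end{equation}
Hence, for $\nu=0$, the substitution $\omega(t)=mS^{-1}\psi(\alpha t)$ turns \eqref{vort} into
\begin{equation}\label{symm}
i\partial_t\psi=H\psi,\qquad \psi(0)=\psi_0 .
\end{equation}

Let $\tau_sf=f(\cdot+s)$. We call a bounded operator $B$ on $L^2$, possibly depending on $\alpha$, \emph{regular}
if $s\mapsto\tau_sB\tau_{-s}$ is $C^\infty$ in operator norm, and if this map and each of its derivatives are
bounded uniformly in $\alpha$. The derivatives at $s=0$ are denoted by $B',B'',\dots,B^{(j)}$ and are again regular.
Regular operators form an algebra, which contains the uniformly bounded Fourier multipliers. It also contains
$m$ and $U$, for which the prime has its usual meaning. Indeed, $U'$ is bounded because $U$ and $U''$ are, and the
higher derivatives are then bounded by {\bf(H1)} and {\bf(H2)}.

Being a norm limit of difference quotients, $B'$ is compact if $B$ is compact, and self-adjoint if $B$ is
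self-adjoint. Differentiating $\tau_sBf=(\tau_sB\tau_{-s})\tau_sf$ gives
\begin{equation}\label{leibniz}
(Bf)'=Bf'+B'f,\qquad f\in H^1 .
\end{equation}
Thus $B'=i[B,A]$, and a regular operator is bounded on each $H^k$, uniformly in $\alpha$.

\begin{lem}\label{lemS}
Assume {\bf(H1)--(H3)}. There is $\kappa<1$ such that $0\le T\le\kappa$ for all $\alpha\in\ZZ^*$. The operators $S$,
$S^{-1}$, $H$ and $\alpha^2(H-U)$ are regular, and $H-U$ is compact.
\end{lem}

\subsection{Spectral properties and the positive commutator}
We need only one fact about the spectrum.

\begin{lem}\label{lemeig}
Assume {\bf(H1)--(H3)}. Then $H$ has no eigenvalue in $]U_-,U_+[$.
\end{lem}

It yields a Mourre estimate which holds on all of $L^2$ and has no compact remainder.

\begin{lem}\label{lemmourre}
Assume {\bf(H1)--(H3)} and let $E\in\,]U_-,U_+[$. There exist $\theta>0$ and a smooth function $q\ge0$ on $\RR$,
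vanishing in a neighborhood of $E$, such that
\begin{equation}\label{mourre}
H'+q(H)\ge2\theta\qquad\text{for all }\alpha\in\ZZ^* .
\end{equation}
\end{lem}

\subsection{The inviscid theorem}
The following is \cite[Theorem 2.1]{GNRS}.

\begin{theorem}\label{thm1}
Assume {\bf(H1)--(H3)}. Let $k\ge1$ be an integer and let $g$ be a smooth function supported in a compact interval
$I_0\subset\,]U_-,U_+[$. There is a constant $C$ such that every solution of \eqref{symm} with $\psi_0\in H^k$ obeys
\[
\|\langle A\rangle^{-k}g(H)\psi(t)\|\le\frac{C}{1+t^k}\,\|\langle A\rangle^k\psi_0\|,
\qquad t\ge0,\quad\alpha\in\ZZ^* .
\]
\end{theorem}

Here and below $C$ depends on $g$, as it must by homogeneity. To return to the velocity, note that
$\|v^1_\alpha\|\le\|\omega\|_{-1}$ and $\|v^2_\alpha\|\le|\alpha|\,\|\omega\|_{-2}$, and that $mS^{-1}$ is bounded
on $H^{-k}$ by duality. For the initial vorticity $mS^{-1}g(H)\psi_0$, the cases $k=1,2$ therefore give (after a
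complex conjugation if $\alpha<0$)
\[
\|v^1_\alpha(t)\|\lesssim\frac{\|\psi_0\|_1}{1+|\alpha|t},\qquad
\|v^2_\alpha(t)\|\lesssim\frac{|\alpha|\,\|\psi_0\|_2}{1+(\alpha t)^2}.
\]

\section{Mixing and enhanced dissipation at small viscosity}\label{secvisc}

For $\nu>0$ we keep the original time variable and put $\omega=mS^{-1}\psi$ in \eqref{vort}. This gives
\begin{equation}\label{NSpsi}
\partial_t\psi+i\alpha H\psi-\nu\Delta_\alpha\psi=\nu R\psi,\qquad
R=S\,m^{-1}\partial_y^2\,m\,S^{-1}-\partial_y^2 .
\end{equation}
The error terms below involve
\[
\eps(t)=(\nu t)^{1/2}e^{M_0\nu t},
\]
which is small for $\nu t\ll1$. The constant $M_0>0$ depends only on $U$ and is fixed in Section \ref{secenergy}.
The next two results are \cite[Theorems 3.1 and 3.2]{GNRS}.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, there is a constant $C$ such that every solution of \eqref{NSpsi} with
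$\psi_0\in H^k$ obeys
\[
\|\langle A\rangle^{-k}g(H)\psi(t)\|\le
C\Big(\frac{\|\langle A\rangle^k\psi_0\|}{1+(|\alpha|t)^k}+\eps(t)\|\psi_0\|\Big)
\]
for all $t\ge0$, $\alpha\in\ZZ^*$ and $\nu\in\,]0,1]$.
\end{theorem}

\begin{theorem}\label{thm3}
Assume {\bf(H1)--(H3)}, and let $g$ and $I_0$ be as in Theorem \ref{thm1}. For a solution of \eqref{NSpsi} with
$\psi_0\in H^1$, set
\[
N(t)=(1+|\alpha|)\|g(H)\psi(t)\|+\nu^{1/3}\|\partial_yg(H)\psi(t)\| .
\]
There are constants $C,c_0>0$, with $c_0$ depending only on $U$ and $I_0$, such that
\[
N(t)\le C\Big(e^{-c_0\nu^{1/3}|\alpha|^{2/3}t}N(0)+\big(\nu^{1/3}+\eps(t)\big)(1+|\alpha|)\|\psi_0\|\Big)
\]
for all $t\ge0$, $\alpha\in\ZZ^*$ and $\nu\in\,]0,1]$.
\end{theorem}

In \cite{GNRS} the exponential factor is $e^{-c_0\nu^{1/3}t}$. The gain of $|\alpha|^{2/3}$ comes out of the proof
at no extra cost.

\section{Proof of the inviscid statements}\label{proofinv}

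\subsection{Proof of Lemma \ref{lemS}}
Let $\kappa^{-1}=1+(1+\lambda_0)\|m\|_{L^\infty}^{-2}$. By {\bf(H3)} we have $0<\kappa<1$ and, for $\phi\in H^1$,
\[
\kappa^{-1}\|m\phi\|^2\le\|m\phi\|^2+(1+\lambda_0)\|\phi\|^2\le\|\phi'\|^2+\alpha^2\|\phi\|^2 .
\]
So $X=m(-\Delta_\alpha)^{-1/2}$ satisfies $\|X\|^2\le\kappa$, and $T=XX^*$ satisfies $0\le T\le\kappa$. Since $m$
vanishes at infinity, $X$ and $T$ are compact by Rellich's theorem. The operator $\alpha^2T$ is a product of three
regular operators. Hence $T$ is regular, and by Lemma \ref{lemtech} so are $S$, $S^{-1}$ and $(1+S)^{-1}$. The
remaining claims follow from
\[
S-1=-T(1+S)^{-1},\qquad H-U=(S-1)US+U(S-1).
\]

\subsection{Proof of Lemma \ref{lemeig}}
Let $H\psi=E\psi$ with $\psi\in L^2$ and $E=U(y_0)$. If $E=0$ then $\psi=0$, because $S$ is invertible and $U$
vanishes at only one point. Suppose that $E\ne0$, so that $U''(y_0)\neq0$. Put $\omega=mS^{-1}\psi\in L^2$ and
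$\phi=\Delta_\alpha^{-1}\omega\in H^2$. By \eqref{conj},
\begin{equation}\label{rayleigh}
(U-E)(\phi''-\alpha^2\phi)=U''\phi .
\end{equation}
In particular $U''\phi/(U-E)\in L^2$, which forces $\phi(y_0)=0$.

We may now use the classical substitution $\xi=\phi/(U-E)$, as in \cite{Ho}. We have $\xi\in H^1$. This is clear
away from $y_0$, and near $y_0$ it follows from $U'(y_0)>0$ and
$\phi(y)/(y-y_0)=\int_0^1\phi'(y_0+s(y-y_0))\,ds\in H^1$. Equation \eqref{rayleigh} becomes
$\big((U-E)^2\xi'\big)'=\alpha^2(U-E)^2\xi$. Testing it against $\xi$ gives
\[
\int_\RR(U-E)^2\big(|\xi'|^2+\alpha^2|\xi|^2\big)\,dy=0 .
\]
Thus $\xi=0$, and so $\omega=0$ and $\psi=0$.

\subsection{Proof of Lemma \ref{lemmourre}}
Since $U'>0$ and $E\ne U_\pm$, there is $\theta>0$ such that $U'+(U-E)^2\ge4\theta$ on $\RR$. By Lemma \ref{lemS},
\[
H'+(H-E)^2=U'+(U-E)^2+K\ge4\theta+K,
\]
where $K$ is compact and self-adjoint, and $\|K\|\lesssim\alpha^{-2}$. We claim that there is $n\ge 0$ such that
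\[
K+n(H-E)^2\ge-\theta\qquad\text{for all }\alpha\in\ZZ^* .
\]
For all but finitely many $\alpha$ we have $\|K\|\le\theta$, so it is enough to treat a fixed $\alpha$. If the claim
fails, there are unit vectors $f_n$ with $\langle Kf_n,f_n\rangle+n\|(H-E)f_n\|^2<-\theta$. Then $(H-E)f_n\to0$, so
every weak limit point of $(f_n)$ is zero by Lemma \ref{lemeig}. Compactness gives $Kf_n\to0$, a contradiction.

We have shown that $H'+(n+1)(H-E)^2\ge3\theta$. It remains to choose a smooth $q\ge0$ which vanishes near $E$ and
satisfies $q(\lambda)\ge(n+1)(\lambda-E)^2-\theta$.

\subsection{The decay estimate}
Take $q$ and $\theta$ from Lemma \ref{lemmourre}. For $\alpha\ge1$ and $\nu\ge0$, define
\begin{equation}\label{defP}
G=iH+q(H),\qquad P=\alpha G-\nu\Delta_\alpha .
\end{equation}
The operator $P$ is a bounded perturbation of $-\nu\Delta_\alpha$, and $e^{-tP}$ is a contraction on $L^2$ because
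$q\ge0$.

\begin{prop}\label{propdecay}
For each integer $k\ge1$ we have, for all $f,h\in H^k$ and $t\ge0$,
\[
|\langle e^{-tP}f,h\rangle|\lesssim\frac{D}{(1+\alpha t)^k},\qquad
D=\|f\|_k\|h\|_{k-1}+\|f\|_{k-1}\|h\|_k .
\]
\end{prop}

\begin{proof}
By density we may take $f$ and $h$ in the Schwartz class. Replacing $h$ by $\bar h$, it suffices to bound
$\int(e^{-tP}f)h\,dy$. If $X$ is a function or a regular operator, its Taylor polynomial of degree $n$ satisfies a
telescoping identity:
\begin{equation}\label{taylor}
X_\eta=\sum_{j=0}^n\frac{(-i\eta)^j}{j!}X^{(j)},\qquad
\partial_\eta X_\eta+iX_\eta'=i\,\frac{(-i\eta)^n}{n!}X^{(n+1)} .
\end{equation}
We define $f_\eta$ and $h_\eta$ with $n=k-1$, and $G_\eta$ with $n=k$.

The operators $H'$ and $q(H)'$ are self-adjoint. By \eqref{mourre} and $q\ge0$, there is $\eta_0\in\,]0,1]$,
independent of $\alpha$, such that for $0\le\eta\le\eta_0$
\[
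\tfrac12(G_\eta+G_\eta^*)=q(H)+\eta H'+O(\eta^2)\ge\eta\big(q(H)+H'\big)-C\eta^2\ge\theta\eta .
\]
For such $\eta$, the operator $P_\eta=\alpha G_\eta-\nu\Delta_\alpha$ therefore satisfies
\begin{equation}\label{expdecay}
\|e^{-tP_\eta}\|\le e^{-\theta\eta\alpha t}.
\end{equation}

Let $u_\eta(t)=e^{-tP_\eta}f_\eta$ and $w_\eta=(\partial_\eta+i\partial_y)u_\eta$. These functions are smooth in
$(t,\eta)$ with values in every Sobolev space, since $G_\eta$ is a polynomial in $\eta$ with regular coefficients.
As $\partial_\eta+i\partial_y$ commutes with $\Delta_\alpha$, the rule \eqref{leibniz} gives
\[
\partial_tw_\eta+P_\eta w_\eta=-\alpha(\partial_\eta G_\eta+iG_\eta')u_\eta,\qquad
w_\eta(0)=\partial_\eta f_\eta+if_\eta' .
\]
From \eqref{taylor}, \eqref{expdecay} and Duhamel's formula we obtain
\[
\|u_\eta(t)\|\lesssim e^{-\theta\eta\alpha t}\|f\|_{k-1},\qquad
\|w_\eta(t)\|\lesssim(\eta^{k-1}+\alpha t\,\eta^k)\,e^{-\theta\eta\alpha t}\|f\|_k .
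\]

Now fix $t$ and set $F(\eta)=\int u_\eta(t)h_\eta\,dy$. The integral of $\partial_y(u_\eta h_\eta)$ vanishes, so
\[
|F'(\eta)|=\Big|\int_\RR\big(w_\eta h_\eta+u_\eta(\partial_\eta h_\eta+ih_\eta')\big)\,dy\Big|
\lesssim D\,(\eta^{k-1}+\alpha t\,\eta^k)\,e^{-\theta\eta\alpha t}.
\]
The quantity to be estimated is $F(0)$, and
\[
|F(0)|\le|F(\eta_0)|+\int_0^{\eta_0}|F'(\eta)|\,d\eta
\lesssim De^{-\theta\eta_0\alpha t}+\frac{D}{(1+\alpha t)^k}\lesssim\frac{D}{(1+\alpha t)^k}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{secpartition}
We may assume that $\alpha\ge1$. Cover $I_0$ by finitely many open intervals, on the $j$-th of which a function $q_j$
given by Lemma \ref{lemmourre} vanishes. With a subordinate smooth partition of unity $(\chi_j)$, we have
\begin{equation}\label{partition}
g=\sum_jg_j,\qquad g_j=\chi_jg,\qquad q_jg_j=0 .
\end{equation}
Fix $j$ and take $q=q_j$ in \eqref{defP}. Then $g_j(H)e^{-itH}\psi_0=e^{-tG}g_j(H)\psi_0$. We apply
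Proposition~\ref{propdecay} with $\nu=0$ at time $t/\alpha$, and take the supremum over $\|h\|_k\le1$. This gives
\[
\|g_j(H)\psi(t)\|_{-k}\lesssim(1+t)^{-k}\|g_j(H)\psi_0\|_k\lesssim(1+t)^{-k}\|\psi_0\|_k,
\]
because $g_j(H)$ is regular by Lemma \ref{lemtech}. Summing over $j$ proves the theorem. \qed

\section{The viscous case}\label{proofvisc}

Complex conjugation changes $\alpha$ into $-\alpha$ in \eqref{NSpsi}, so we assume that $\alpha\ge1$. We keep the
decomposition \eqref{partition}, fix $j$, and let $P$ be given by \eqref{defP} with $q=q_j$ and $\nu\in\,]0,1]$.

\subsection{Energy estimate}\label{secenergy}
For a regular operator $B$ we have $[\partial_y^2,B]=2B'\partial_y+B''$. Together with {\bf(H2)}, this shows that
\[
R=S\Big(2\frac{m'}{m}\partial_y+\frac{m''}{m}\Big)S^{-1}+S[\partial_y^2,S^{-1}]
\]
satisfies $\|R\psi\|\lesssim\|\psi\|_1$. Thus \eqref{NSpsi} is a heat equation with lower order terms. For
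$\psi_0\in H^1$ its solution lies in $C([0,\infty[;H^1)\cap L^2_{\rm loc}([0,\infty[;H^2)$, which justifies the
computations below. Since $H$ is self-adjoint, the energy identity and Young's inequality give
$\frac{d}{dt}\|\psi\|^2+\nu\|\psi\|_1^2\le2M_0\nu\|\psi\|^2$ for some $M_0>0$. By Gronwall's lemma,
\begin{equation}\label{energy}
\|\psi(t)\|^2+\nu\int_0^t\|\psi\|_1^2\,ds\le e^{2M_0\nu t}\|\psi_0\|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
Let $u=g_j(H)\psi$ and $u_0=u(0)$. Since $q_j(H)u=0$, we have
\begin{equation}\label{equ}
\partial_tu+Pu=\nu r,\qquad r=g_j(H)R\psi-[\partial_y^2,g_j(H)]\psi .
\end{equation}
Here $\|r\|\lesssim\|\psi\|_1$, so \eqref{energy} yields
\begin{equation}\label{estr}
\nu\int_0^t\|r\|^2\,ds\lesssim e^{2M_0\nu t}\|\psi_0\|^2 .
\end{equation}
By Duhamel's formula and the Cauchy--Schwarz inequality,
\begin{equation}\label{compare}
\|u(t)-e^{-tP}u_0\|\le\nu\int_0^t\|r\|\,ds\lesssim\eps(t)\|\psi_0\| .
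\end{equation}
Proposition \ref{propdecay} gives $\|e^{-tP}u_0\|_{-k}\lesssim(1+\alpha t)^{-k}\|\psi_0\|_k$, and we conclude by
summing over $j$. \qed

\subsection{Proof of Theorem \ref{thm3}}
Set $\mu=\nu^{1/3}\alpha^{2/3}$. We first show that
\begin{equation}\label{ED}
\|e^{-tP}\|\le2e^{-c_0\mu t}
\end{equation}
for some $c_0\in\,]0,\frac14]$, which we may take to be the same for all $j$. Let $f$ and $h$ be unit vectors of
$L^2$. Since $\re\langle P\phi,\phi\rangle\ge\nu\|\phi\|_1^2$, the energy inequalities for $P$ and $P^*$ give
\[
2\nu\int_0^\infty\|e^{-sP}f\|_1^2\,ds\le1,\qquad 2\nu\int_0^\infty\|e^{-sP^*}h\|_1^2\,ds\le1 .
\]
For $0<s<t$, Proposition \ref{propdecay} with $k=1$ shows that
\[
|\langle e^{-2tP}f,h\rangle|=|\langle e^{-tP}e^{-sP}f,\,e^{-(t-s)P^*}h\rangle|
\lesssim\frac{\|e^{-sP}f\|_1+\|e^{-(t-s)P^*}h\|_1}{\alpha t}.
\]
Averaging over $s$, we find $\|e^{-2tP}\|\lesssim(\alpha t)^{-1}(\nu t)^{-1/2}=(\mu t)^{-3/2}$. Hence
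$\|e^{-2tP}\|\le\frac12$ when $\mu t$ equals a large constant, and \eqref{ED} follows from the semigroup property.

Combining \eqref{ED} with \eqref{compare}, we get
\begin{equation}\label{estu}
\|u(t)\|\lesssim e^{-c_0\mu t}\|u_0\|+\eps(t)\|\psi_0\| .
\end{equation}
It remains to estimate $u'=\partial_yu$. Testing \eqref{equ} against $-u''$, and using \eqref{leibniz} and
$G+G^*\ge0$, we obtain
\[
\frac{d}{dt}\|u'\|^2+\nu\|u''\|^2\le C\alpha\|u\|\,\|u'\|+\nu\|r\|^2 .
\]
Since $\mu^3=\nu\alpha^2$, we have
$2\mu\|u'\|^2\le2\mu\|u\|\,\|u''\|\le\nu\|u''\|^2+\alpha^2\mu^{-1}\|u\|^2$. With Young's inequality, this leads to
\[
\frac{d}{dt}\|u'\|^2+\mu\|u'\|^2\le C\alpha^2\mu^{-1}\|u\|^2+\nu\|r\|^2 .
\]
We integrate this inequality using \eqref{estr} and \eqref{estu}. As $c_0\le\frac14$ and $\eps$ is increasing, the
result is
\begin{equation}\label{estdu}
\|u'(t)\|\lesssim e^{-c_0\mu t}\Big(\|u_0'\|+\frac\alpha\mu\|u_0\|\Big)
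+\Big(\frac\alpha\mu\,\eps(t)+e^{M_0\nu t}\Big)\|\psi_0\| .
\end{equation}

Now $\nu^{1/3}\le\mu$, and considering separately $\nu t\le1$ and $\nu t\ge1$ shows that
$\nu^{1/3}e^{M_0\nu t}\lesssim\nu^{1/3}+\eps(t)$. Moreover $u_0=\chi_j(H)g(H)\psi_0$ with $\chi_j(H)$ regular, so
$(1+\alpha)\|u_0\|+\nu^{1/3}\|u_0'\|\lesssim N(0)$. Therefore \eqref{estu} and \eqref{estdu} give
\[
(1+\alpha)\|u(t)\|+\nu^{1/3}\|u'(t)\|\lesssim
e^{-c_0\mu t}N(0)+\big(\nu^{1/3}+\eps(t)\big)(1+\alpha)\|\psi_0\| .
\]
The theorem follows by summing over $j$. \qed

\section{A technical lemma}\label{sectech}

The following fact is well known (see for instance \cite{ABG}); we include its proof.

\begin{lem}\label{lemtech}
Let $B$ be regular and self-adjoint, with spectrum in a compact interval $J$ independent of $\alpha$. If $g$ is
smooth in a neighborhood of $J$, then $g(B)$ is regular.
\end{lem}

\begin{proof}
We may assume that $g\in C_c^\infty(\RR)$. With $B_s=\tau_sB\tau_{-s}$, Fourier inversion and Duhamel's formula give
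\[
\tau_sg(B)\tau_{-s}=\frac1{2\pi}\int_\RR\hat g(\rho)\,e^{i\rho B_s}\,d\rho,\qquad
\partial_se^{i\rho B_s}=i\rho\int_0^1e^{i(1-a)\rho B_s}(\partial_sB_s)\,e^{ia\rho B_s}\,da .
\]
The exponentials are unitary, so the second formula yields $\|\partial_s^ne^{i\rho B_s}\|\le C_n(1+|\rho|)^n$ by
induction on $n$. Since $\hat g$ decays rapidly, the first formula may be differentiated any number of times under
the integral sign, with bounds uniform in $\alpha$.
\end{proof}

\end{document}
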